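\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\oo{\mathfrak o}
\def\Proof{\noindent{\bf Proof.} }
\def\QED{\ Q.E.D.\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Resonant rational connections without genericity:\\ normal forms and the spectral tau function}\\[16pt]
{\bf Abstract}
\end{center}
Bertola and Mo obtained a block normal form, and a tau function given by residues on the spectral curve, for rational connections whose irregular singularities satisfy Lidskii's genericity condition. We replace this condition by a necessary and sufficient one, an explicit bound on the resolvent of the connection matrix. It holds exactly when the singular part of the spectral differential $y\,dx$ is invariant under holomorphic gauge transformations. Every formal type satisfies it in a suitable gauge. For this class we construct the isomonodromic deformations and prove that the spectral residues define a tau function. Its ratio to the tau function of Jimbo--Miwa--Ueno type is an explicit monomial in the characteristic Puiseux coefficients of the exponents.

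\tableofcontents

\section{Introduction}
The theory of monodromy preserving deformations of a system $\Psi'=\A(x)\Psi$, with $\A$ a rational $N\times N$ matrix, began with Schlesinger's equations for simple poles. Jimbo, Miwa and Ueno \cite{JMU} extended it to higher order poles whose leading coefficients have simple spectrum, and introduced the tau function. Resonant simple poles were treated by Bolibruch \cite{Bol}.

Bertola and Mo \cite{BM} allowed the leading coefficient to have any Jordan form, provided that the next coefficient is generic in the sense of Lidskii \cite{Lid}. They found a block normal form reached by an invertible formal power series, the deformation equations, and a tau function built from residues of $y\,dx$ on the spectral curve $\det(y-\A(x))=0$. Their condition is only sufficient, and it leaves out most formal types. It excludes exponents with several Puiseux pairs, repeated ramified exponents, and even the higher Airy equations in the appendix of \cite{BM}.

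Several further classes have been studied since. Yamakawa \cite{Yam} treated tau functions for unramified singularities with repeated exponents. Bertola, Harnad and Hurtubise \cite{BHH} developed the spectral formula and its Hamiltonian meaning in the nonresonant case. Deformation equations for particular ramified types are due to Bremer and Sage \cite{BS}, Inaba \cite{Ina} and, in rank two, Marchal and Alameddine \cite{MA}. Hayford \cite{Hay} gave a closed differential of Jimbo--Miwa--Ueno type for polynomial connections whose leading term is a power of a single cyclic block. On the side of Stokes data, all formal types and their admissible deformations are understood \cite{BY,BDR}. To our knowledge, the spectral formula has not been established for general formal types, and the connections to which the approach of \cite{BM} applies have not been characterized.

We address both questions. Near a pole write $\A\,dx=A(z)\,dz/z$. We call $A$ {\bf well conditioned} if, for the polar part $\lambda$ of each of its eigenvalues and an indeterminate constant $w$,
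\begin{equation}\label{wc}
(\lambda+w-A(z))^{-1}=o(z^{-1}).
\end{equation}
Theorem \ref{main} says that (\ref{wc}) is necessary and sufficient for a block normal form under invertible power series. It is also necessary and sufficient for the polar parts and residues of the forms $y\,dx$ to be invariant under such gauge transformations. Lidskii's condition implies (\ref{wc}). Every rational connection satisfies (\ref{wc}) at all poles after a rational gauge transformation, which may add apparent simple poles (Corollary \ref{every}). For an arbitrary $A$, Theorem \ref{arb} determines the exact order to which the eigenvalues reproduce the exponents in every holomorphic gauge. Earlier results on reading formal invariants from the matrix are in \cite{BV,LS,Bar} and \cite[\S6.7]{Ked}; see also \cite{Hir}.

\paragraph{Tau function.} For well conditioned connections we construct all admissible deformations, locally in the times, and prove that the residue formula of \cite{BM} gives a closed differential $d\ln\tau$ (Theorem \ref{tau}). The hypothesis cannot be dropped (Appendix \ref{fail}). We then compare $\tau$ with the function $\tau_{JMU}$ defined through the formal gauges. They differ at every ramified pole, already in the setting of \cite{BM}. A block of multiplicity $m$ with exponent $\sum_J t_Jz^{-J/n}$ contributes to $\tau/\tau_{JMU}$ the factor
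\[
\prod_k t_{\beta_k}^{\,m(e_{k-1}^2-e_k^2)/(24\beta_k)},
\]
where the $\beta_k$ are its characteristic Puiseux exponents, $e_0=n$ and $e_k=\gcd(e_{k-1},\beta_k)$ (Theorem \ref{ratio}).

Several ingredients are borrowed. The lattices underlying our normal forms are of the Deligne--Malgrange kind \cite{Mal}. The passage from a resolvent bound to an adapted lattice is modelled on the Kreiss matrix theorem \cite{Kre}. The existence of the deformations is expected from the geometric theory; we prove it because we need its explicit form. The proof of closure follows the pattern of \cite{BM,BHH}.

\section{Preamble: perturbations of spectra and the resolvent}
Put $K=\C((z))$, $\oo=\C[[z]]$ and $\theta=z\,d/dz$. All series are formal. Eigenvalues are Puiseux series, counted with multiplicity. The {\em order} of a scalar or matrix series is its least exponent. The symbols $O(z^s)$ and $o(z^s)$ denote series of order $\ge s$ and $>s$, and {\em bounded} means $O(1)$. The {\em polar part} is the sum of the terms with negative exponent. Series involving the indeterminate $w$ are expanded over $\C(w)$.

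A change of gauge replaces the matrix of $\theta\Psi=A\Psi$ by
\[
A^g=g^{-1}Ag-g^{-1}\theta g .
\]
We call $g$ {\em holomorphic} if $g\in GL_N(\oo)$.

The first two lemmas concern series in $z^{1/p}$ with coefficients in any commutative $\C$-algebra. Let $\Delta=\diag(\lambda_1 1_{m_1},\lambda_21_{m_2},\dots)$, where the $\lambda_i$ are polynomials in $z^{-1/p}$ without constant term. Assume that $\lambda_i-\lambda_j$ has an invertible leading coefficient for $i\ne j$. Blocks refer to this decomposition, and $E_i$ is the projector on the $i$-th block. We begin with a version of the classical splitting lemma \cite{Was}.

\begin{lemma}\label{split}
{\rm(i)} Let $C=O(1)$ and $\hbar\in\{0,1\}$. There are a block off-diagonal $X=o(1)$ and a block diagonal $\widetilde C$ such that $T=1+X$ satisfies
\[
(\Delta+C)T-\hbar\,\theta T=T(\Delta+\widetilde C).
\]
Moreover $\widetilde C_{ii}=C_{ii}+o(1)$ and $(\lambda_i-\lambda_j)X_{ij}=-C_{ij}+o(1)$ for $i\neq j$. Each coefficient of $X$ is a polynomial in the coefficients of $C$ and $\Delta$ and in the inverses of the leading coefficients of the $\lambda_i-\lambda_j$.

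{\rm(ii)} If $C_1,C_2$ are bounded and block diagonal and $(\Delta+C_1)^g=\Delta+C_2$, then $g$ is block diagonal.
\end{lemma}
\Proof The equation in (i) amounts to $\widetilde C_{ii}=(C+CX)_{ii}$ and
\[
(\lambda_i-\lambda_j)X_{ij}=-C_{ij}-(CX)_{ij}+\hbar\,\theta X_{ij}+X_{ij}\widetilde C_{jj}\qquad(i\ne j).
\]
Division by $\lambda_i-\lambda_j$ raises the order, so this determines $X$ recursively. In (ii) we have $(\lambda_i-\lambda_j)g_{ij}=\theta g_{ij}-(C_1)_{ii}g_{ij}+g_{ij}(C_2)_{jj}$. If $i\ne j$ and $g_{ij}\ne0$, the left side has smaller order than the right side.\QED

Take $\hbar=0$ and complex coefficients. Then the eigenvalues of $\Delta+C$ are $\lambda_i+\mu+o(1)$, with $\mu$ in the spectrum of $C_{ii}(0)$. The matrix $\Pi_i=TE_iT^{-1}$ is the spectral projector for the eigenvalues with polar part $\lambda_i$. Inverting block by block, we also get
\begin{equation}\label{bdd}
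(c+w-\Delta-C)^{-1}=O(1)\qquad\text{for every Puiseux series }c .
\end{equation}
We will often use that any derivative of an idempotent $\Pi$ satisfies $\partial\Pi=[\Pi,[\Pi,\partial\Pi]]$, so that
\begin{equation}\label{idem}
\Tr(B\,\partial\Pi)=0\qquad\text{if }[B,\Pi]=0 .
\end{equation}

\begin{lemma}\label{trace}
Let $F=\sum f_iE_i$ with $f_i-f_j=O(\lambda_i-\lambda_j)$. Let $\varphi_{ij}$ be the value of $(f_i-f_j)/(\lambda_i-\lambda_j)$ at $z=0$. With $\Pi_i$ as above, the matrix $U=\sum f_i\Pi_i$ satisfies $U=F+O(1)$ and
\[
\Tr\big((\Delta+C)U\big)=\Tr\big((\Delta+C)F\big)+\frac12\sum_{i\ne j}\varphi_{ij}\Tr(C_{ij}C_{ji})+o(1).
\]
\end{lemma}
\Proof Replace $C$ by $\epsilon C$. All coefficients are then polynomials in $\epsilon$. We have $U-F=[X,F]T^{-1}$, and
\[
[X,F]_{ij}=(f_j-f_i)X_{ij}=\epsilon\varphi_{ij}C_{ij}+o(1)\qquad (i\ne j).
\]
This gives the first claim. By (\ref{idem}),
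\[
\partial_\epsilon\Tr\big((\Delta+\epsilon C)U\big)=\Tr(CU)=\Tr(CF)+\epsilon\sum_{i\ne j}\varphi_{ij}\Tr(C_{ij}C_{ji})+o(1).
\]
Now integrate from $\epsilon=0$ to $\epsilon=1$.\QED

The next lemma tells which terms of the eigenvalues are gauge invariant. We write $E_{ab}$ for the elementary matrices.

\begin{lemma}\label{inv}
Let $A\in gl_N(K)$ and let $s\ge0$ be rational. Let $c$ run over the eigenvalues of $A$ truncated to their terms of exponent $<-s$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $R_c:=(c+wz^{-s}-A)^{-1}=o(z^{-1})$ for every $c$.
\item[{\rm(ii)}] For every holomorphic $g$, the eigenvalues of $A^g$ and $A$ agree modulo $o(z^{-s})$.
\item[{\rm(iii)}] For all $a,b$, the eigenvalues of $A+zE_{ab}$ and $A$ agree modulo $o(z^{-s})$.
\end{itemize}
\end{lemma}
\Proof The leading term in $z$ of $\det(c+wz^{-s}-A)$ depends only on the eigenvalues modulo $o(z^{-s})$. It is a polynomial in $w$, with one root $\mu$ for each eigenvalue of the form $c+\mu z^{-s}+o(z^{-s})$.

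The matrix $A^g$ is conjugate to $A+E$, where $E=-(\theta g)g^{-1}=O(z)$. Passing from $A$ to $A+E$ multiplies the determinant by $\det(1-R_cE)$. Under (i) this factor is $1+o(1)$, so the leading term is unchanged for every $c$. This accounts for all $N$ eigenvalues and proves (ii).

The choice $g=\exp(-zE_{ab})$ gives $E=zE_{ab}$, so (ii) implies (iii). For this $E$ the factor is $1-z(R_c)_{ba}$. Under (iii) its leading term is $1$, which is (i).\QED

For $s=0$, condition (i) is (\ref{wc}). We check that it contains the hypothesis of \cite{BM}. Let $A=z^{-r}M(z)$, where $r\geq1$ and $M$ is holomorphic. Let the Jordan blocks of $M(0)$ have sizes $n_j$ and eigenvalues $\mu_j$. Lidskii's theorem \cite{Lid,MBO} says that, under the genericity condition of \cite[Def.~2.1]{BM}, the $j$-th block gives $n_j$ eigenvalues
\[
\mu_j+(\kappa_jz)^{1/n_j}(1+o(1))
\]
of $M$. Here the $\kappa_j$ are nonzero, and are distinct for blocks with the same $n_j$ and $\mu_j$.

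\begin{proposition}
A Lidskii-generic matrix $A$ is well conditioned.
\end{proposition}
\Proof Take an eigenvalue of $A$ coming from a block with data $(n,\mu)$. Let $\lambda$ be its polar part, and put $u=z^r(\lambda+w)$. Then $u-\mu$ has order $1/n$. Let $\sigma=\sum\min(n_j/n,1)$, summed over the blocks with $\mu_j=\mu$. By Lidskii's theorem, $\det(u-M)$ has order $\sigma-1/n+r$.

Bounded invertible row and column operations bring $u-M$ to the form $\diag\big((u-\mu)^{n_j},1,\dots,1\big)+O(z)$. Its minors of size $N-1$ therefore have order at least $\sigma-1$. Hence $(\lambda+w-A)^{-1}=z^r(u-M)^{-1}$ has order at least $1/n-1$.\QED

\section{Formal asymptotics}
Let $q=\sum_{J\ge1}t_Jz^{-J/n}$ be a finite sum with $n$ minimal ($n=1$ if $q=0$), and put $\zeta=z^{1/n}$. In the basis $1,\zeta,\dots,\zeta^{n-1}$ of $\C((\zeta))$ over $K$, multiplication by $\zeta$ has matrix $H$ and $\theta$ acts as $\theta+G$, where
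\[
H=\begin{pmatrix}0&&&z\\1&0&&\\&\ddots&\ddots&\\&&1&0\end{pmatrix},\qquad G=\frac1n\diag(0,1,\dots,n-1).
\]
For a series $f=\sum f_k\zeta^k$ with $m\times m$ coefficients put $f(H)=\sum H^k\otimes f_k$, and write $G$ also for $G\otimes1_m$. The system $\theta\psi=(\theta q+\Lambda)\psi$ with $\Lambda\in gl_m(\C[[\zeta]])$ then becomes a system over $K$ with matrix
\begin{equation}\label{block}
(\theta q+\Lambda)(H)-G .
\end{equation}
By the Poincar\'e--Dulac reduction at a simple pole, a gauge in $GL_m(\C[[\zeta]])$ makes $\Lambda$ a polynomial in $\zeta$ with constant characteristic polynomial. We always assume this. In the absence of resonances $\Lambda$ is constant.

\begin{definition}
A {\bf normal form} is a direct sum $D$ of blocks {\rm(\ref{block})}, with data $(q_I,n_I,m_I,\Lambda_I)$, whose exponents $q_I$ are pairwise non-conjugate over $K$.
\end{definition}
The blocks of \cite{BM} have $m=1$ and, for $n\geq2$, $q=t_{rn}z^{-r}+t_{rn-1}z^{-r+1/n}+\dots$ with $t_{rn-1}\neq0$. Here $q$, $m$ and $\Lambda$ are unrestricted. The system $\theta\Psi=D\Psi$ has the solution
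\[
\Psi^{bare}=e^{Q}\,\Phi,\qquad Q=\bigoplus_Iq_I(H_I),
\]
where $\Phi$ solves the same system with all $q_I$ replaced by $0$. We denote by $q_i$ the conjugates of all the $q_I$, with multiplicities $m_i=m_I$, and put $\lambda_i=\theta q_i$.

\begin{theorem}[Main Theorem]\label{main}
For $A\in gl_N(K)$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is a holomorphic gauge $Y$ such that $A^Y$ is a normal form.
\item[{\rm(b)}] The eigenvalues of $A^g$ modulo $o(1)$ are the same for all holomorphic $g$.
\item[{\rm(c)}] $A$ is well conditioned.
\end{itemize}
In this case the eigenvalues of $A$ are
\begin{equation}\label{eig}
\theta q_i+\mu-\frac{n_I-1}{2n_I}+o(1),
\end{equation}
where $q_i$ runs over the conjugates of each $q_I$ and $\mu$ over the spectrum of $\Lambda_I(0)$.
\end{theorem}
The equivalence of (b) and (c) is Lemma \ref{inv}. The other implications occupy the next two subsections.

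\subsection{The spectrum of a normal form}
For each block let $\rho=e^{2\pi i/n}$ and $W=(\rho^{ab})_{a,b=0}^{n-1}\otimes1_m$. Let $V$ be the direct sum of the matrices $Wz^G$. On each block, $Vf(H)V^{-1}=\diag_a f(\rho^a\zeta)$. Therefore
\begin{equation}\label{VDV}
VDV^{-1}=\Delta+\widehat\Lambda+B_0,\qquad B_0=-(\theta V)V^{-1}=-\bigoplus WGW^{-1}.
\end{equation}
Here $\Delta=\sum\lambda_iE_i$, and $\widehat\Lambda$ is the block diagonal matrix of the conjugates of the $\Lambda_I$. The matrix $B_0$ is constant and has no entries between different $I$. For a given $I$ its blocks are
\begin{equation}\label{B0}
(B_0)_{aa}=-\frac{n-1}{2n}\,1_m,\qquad (B_0)_{ab}=\frac{1}{n(1-\rho^{a-b})}\,1_m\quad(a\ne b).
\end{equation}
Indeed $\sum_{k=0}^{n-1}k\xi^k=n/(\xi-1)$ when $\xi^n=1$ and $\xi\neq1$.

Assume (a) and put $Z=YV^{-1}$. Since the entries of $G$ lie in $[0,1)$,
\begin{equation}\label{loss}
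\text{conjugation by $V^{\pm1}$ or $Z^{\pm1}$ lowers orders by less than $1$.}
\end{equation}
We have $A^Z=\Delta+\widehat\Lambda$ and
\begin{equation}\label{ZAZ}
Z^{-1}AZ=\Delta+C,\qquad C=\widehat\Lambda+B_0+V(Y^{-1}\theta Y)V^{-1}=\widehat\Lambda+B_0+o(1).
\end{equation}
Now (\ref{bdd}) and (\ref{loss}) give (c). Lemma \ref{split} and (\ref{B0}) give (\ref{eig}).

\subsection{From the resolvent to the normal form}
Assume (c). Choose $p$ so that the eigenvalues of $A$ lie in $\widetilde K=\C((z^{1/p}))$, and put $\widetilde\oo=\C[[z^{1/p}]]$. In this subsection the $\lambda_i$ are the distinct polar parts of the eigenvalues, and the $\Pi_i$ are the corresponding spectral projectors, of ranks $m_i$. The Galois group $\mathcal G$ of $\widetilde K/K$ permutes them.

\medskip\noindent{\em Step 1: a bound on powers.} We claim that
\begin{equation}\label{powers}
(A-\lambda_i)^k\,\Pi_i=o(z^{-1})\qquad\text{for all $i$ and all }k\ge0 .
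\end{equation}
Put $X=A-\lambda_i$. On the image of $\Pi_i$ its eigenvalues are bounded. By the Cayley--Hamilton theorem, the orders of the $X^k\Pi_i$ are then bounded below. On the kernel of $\Pi_i$ the matrix $X$ is invertible, and the eigenvalues of its inverse are $o(1)$. Hence the orders of the $X^{-k}(1-\Pi_i)$ tend to $+\infty$. It follows that, over the field $\C((w^{-1}))((z^{1/p}))$,
\[
(w-X)^{-1}=\sum_{k\ge0}w^{-k-1}X^k\Pi_i-\sum_{k\ge0}w^kX^{-k-1}(1-\Pi_i).
\]
By (c), no power $z^s$ with $s\le-1$ occurs on the left. The coefficient of $w^{-k-1}$ gives (\ref{powers}).

\medskip\noindent{\em Step 2: an adapted lattice.} Define
\[
L=\{v\in\widetilde K^N:\ (A-\lambda_i)^k\Pi_iv\in\widetilde\oo^N\text{ for all }i\text{ and }k\geq 0\}.
\]
This $\widetilde\oo$-module is stable under $\mathcal G$, under each $\Pi_i$ and under $A-\sum\lambda_i\Pi_i$. From $\sum\Pi_i=1$ and (\ref{powers}) we get
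\begin{equation}\label{sandwich}
z^{1-1/p}\,\widetilde\oo^N\subset L\subset\widetilde\oo^N .
\end{equation}
The lattice $L$ is also stable under $\theta$. To see this, write $v\in L$ as $\sum_{k=0}^{p-1}z^{k/p}v_k$ with $v_k\in\oo^N$. Each summand lies in $L$, by $\mathcal G$-invariance. In
\[
\theta v=\sum_k\frac kp\,z^{k/p}v_k+\sum_kz^{k/p}\theta v_k ,
\]
the first sum therefore lies in $L$. The second lies in $z\,\widetilde\oo^N\subset L$.

Consequently, in a basis of $L$ made of bases of the $\Pi_iL$, the operator $\nabla=\theta-A$ has the form $\theta-\Delta-C$ with $C$ bounded. Lemma \ref{split}(i) with $\hbar=1$ gives $L=\bigoplus L_i$, where $L_i$ has rank $m_i$ and is stable under $\nabla+\lambda_i$. By Lemma \ref{split}(ii), the subspaces $\widetilde KL_i$ are uniquely determined by this property. Hence $\mathcal G$ permutes the $L_i=L\cap\widetilde KL_i$ as it permutes the $\lambda_i$.

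\medskip\noindent{\em Step 3: descent.} Put $L_i'=z^{1/p-1}L_i$. These lattices are again permuted by $\mathcal G$ and stable under $\nabla+\lambda_i$. By (\ref{sandwich}), the $\mathcal G$-invariant part of $\bigoplus L_i'$ is exactly $\oo^N$.

Choose one index $i$ in each $\mathcal G$-orbit $I$. Let $n_I$ be the size of the orbit, and let $L_I$ be the part of $L_i'$ fixed by the stabilizer of $i$. The fixed field of this stabilizer is $\C((\zeta))$, with $\zeta=z^{1/n_I}$. By Galois descent, $L_I$ is free of rank $m_i$ over $\C[[\zeta]]$. Summing over conjugates gives an isomorphism of $\oo$-modules
\[
\bigoplus_IL_I\longrightarrow\oo^N,
\]
which after inverting $z$ commutes with $\nabla$.

In a basis $f_1,\dots,f_{m_i}$ of $L_I$, the operator $\nabla$ acts as $\theta-\lambda_i-\Lambda_I$ with $\Lambda_I$ bounded. Choose the basis so that $\Lambda_I$ is in Poincar\'e--Dulac form, and define $q_I$ by $\theta q_I=\lambda_i$. The images of the vectors $\zeta^kf_a$, $0\le k<n_I$, are the columns of a matrix $Y\in GL_N(\oo)$. By construction $A^Y$ is a direct sum of blocks (\ref{block}). This proves (a) and completes the proof of Theorem \ref{main}.\QED

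\subsection{Arbitrary singularities}
The Hukuhara--Turrittin--Levelt theorem, in its form over $K$, says that every $A\in gl_N(K)$ is brought to a normal form by some $Y\in GL_N(K)$. The exponents $q_i$ and their multiplicities are invariants of $A$ (see \cite{BV} and \cite[Ch.~3]{PS}).

\begin{theorem}\label{arb}
Let $A\in gl_N(K)$ be arbitrary and let $s>0$ be rational. The eigenvalues of $A^g$ agree with the $\theta q_i$ modulo $o(z^{-s})$ for every holomorphic $g$ if and only if the resolvent bound of Lemma {\rm\ref{inv}(i)} holds.
\end{theorem}
\Proof By Lemma \ref{inv}, it suffices to find one holomorphic $g$ for which the eigenvalues of $A^g$ are $\theta q_i+O(1)$. Let $A^Y=D$ with $Y\in GL_N(K)$, and write $G$ for the direct sum of the matrices $G$ of all blocks.

The $h\in GL_N(\oo)$ with $z^Ghz^{-G}$ bounded form a group. It is the preimage of a parabolic subgroup of $GL_N(\C)$ containing the diagonal matrices. The affine Bruhat decomposition therefore gives $Y=gz^\kappa h$, with $g$ holomorphic, $\kappa$ an integer diagonal matrix, and $h$ in this group. Then $A^g$ is conjugate to
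\[
D+h^{-1}\kappa h+h^{-1}\theta h .
\]
Conjugation by $V$ turns this matrix into $\Delta+O(1)$, and Lemma \ref{split} applies.\QED

Now let $\A(x)$ be rational. Let $S$ be a finite set containing $\infty$ and the poles of $\A$. At $\gamma\in S$ put $z=x-\gamma$, or $z=1/x$ if $\gamma=\infty$, and write $\A\,dx=A_\gamma(z)\,dz/z$. We call $\A$ well conditioned if every $A_\gamma$ is. A simple pole of $\A\,dx$, resonant or not, is always well conditioned.

\begin{corollary}\label{every}
Every rational connection is rationally gauge equivalent to a well conditioned one, whose additional singularities are apparent simple poles.
\end{corollary}
\Proof At each $\gamma\in S$ choose $Y_\gamma\in GL_N(K)$ giving a normal form. Modify the trivial bundle by taking $Y_\gamma\oo^N$ as its lattice at $\gamma$. By the Birkhoff--Grothendieck theorem, the result is a sum of line bundles, of degrees $k_a$ say.

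Let $k=\min k_a$ and choose distinct points $p_0,p_1,\dots$ outside $S$. Take a rational section of the $a$-th line bundle with divisor $kp_0+p_1+\dots+p_{k_a-k}$. These sections are the columns of a rational gauge $\Gamma$.

At $\gamma\in S$ we have $\Gamma\in Y_\gamma GL_N(\oo)$, so Theorem \ref{main}(a) holds for the new connection. At $p_j$ we have $\Gamma=h\,(x-p_j)^\kappa$, where $h$ is holomorphic and invertible and the entries of the diagonal matrix $\kappa$ differ by at most $1$. Such a gauge creates at most a simple pole.\QED

\section{Isomonodromic deformations}
Let $t$ range over a polydisc centred at $0$. Let the finite points of $S$, which stay distinct, and the coefficients $t_{I,J}$ of the exponents at each point depend holomorphically on $t$. The degrees of the exponents stay bounded, and $n_I$, $m_I$, $\Lambda_I$ are fixed. Following \cite{BY,BDR}, we call the deformation {\bf admissible} if at each point, for $i\neq j$,
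\[
q_i-q_j=c_{ij}(t)\,z^{-s_{ij}}+o(z^{-s_{ij}}),
\]
with $s_{ij}>0$ constant and $c_{ij}$ nowhere zero. In particular $\Delta$ satisfies the hypothesis of Lemma \ref{split} over the ring of holomorphic functions of $t$.

We write $d$ for the differential in $t$ at fixed $x$, and $\delta$ for the differential in $t$ at fixed $z$. A prime denotes $\partial_x$. Thus $d=\delta-d\gamma\wedge\partial_x$, where $d\gamma=0$ at $\infty$. The solution $\Psi^{bare}$ at $\gamma$ satisfies the compatible equations $\Psi'=\mathcal D_\gamma\Psi$ and $d\Psi=\mathcal N_\gamma\Psi$, with
\[
\mathcal D_\gamma=D_\gamma\,z'/z,\qquad\mathcal N_\gamma=\delta Q_\gamma-\mathcal D_\gamma\,d\gamma .
\]

\begin{definition}
An {\bf isomonodromic family} over an admissible deformation consists of a matrix $\A$, a matrix one-form $\M$ in $t$, and holomorphic formal gauges $Y_\gamma$. The first two are rational in $x$ with poles in $S$, all coefficients are holomorphic in $t$, and at each $\gamma\in S$
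\begin{equation}\label{family}
A_\gamma^{Y_\gamma}=D_\gamma,\qquad(\delta Y_\gamma)Y_\gamma^{-1}=\M+\A\,d\gamma-Y_\gamma\,\delta Q_\gamma\,Y_\gamma^{-1}.
\end{equation}
\end{definition}
Equivalently, all the formal solutions $Y_\gamma\Psi_\gamma^{bare}$ satisfy $\Psi'=\A\Psi$ and $d\Psi=\M\Psi$. In particular
\begin{equation}\label{lax}
d\A=\M'+[\M,\A],\qquad d\M=\M\wedge\M .
\end{equation}
This is the form in which \cite{JMU} expresses the constancy of monodromy and Stokes data. It includes the normalized deformations of \cite[\S5]{BM}, and at simple poles it gives Schlesinger's equations. We use only the equations (\ref{family}).

\begin{theorem}\label{exist}
Let $\A^0$ be well conditioned, with gauges $Y_\gamma^0$ as in Theorem {\rm\ref{main}(a)}. Over any admissible deformation of its poles and exponents there is, for small $t$, a unique isomonodromic family with these initial values and with $Y_\infty|_{z=0}$ constant.
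\end{theorem}
\Proof {\em Formal solution.} Let $R=\C[[t]]$, and let $u$ be the local coordinate $z$ at $t=0$. Expansion in $t$ at fixed $x$ identifies $R[[z]]$ with $\C[[u]][[t]]$ and embeds $R((z))$ in $\C((u))[[t]]$.

By compatibility of the bare equations, there is a unique $F_\gamma$ over $\C((u))[[t]]$ with $dF_\gamma=\mathcal N_\gamma F_\gamma$ and $F_\gamma|_{t=0}=1$. It satisfies
\[
F_\gamma'=\mathcal D_\gamma F_\gamma-F_\gamma\,\mathcal D_\gamma|_{t=0},
\]
because the difference of the two sides solves the same linear equation in $t$ and vanishes at $t=0$.

We look for $Y_\gamma\in GL_N(R[[z]])$ and a power series $\Gamma=1+O(t)$, whose coefficients are rational in $x$ with poles in $S|_{t=0}$, such that
\[
\Gamma\,Y_\gamma^0=Y_\gamma F_\gamma\qquad(\gamma\in S).
\]
The coefficient of $t^\alpha$, for $\alpha\neq0$, prescribes the Laurent series $\Gamma_\alpha-Y_{\gamma,\alpha}(Y^0_\gamma)^{-1}$ in terms of coefficients of lower degree. Partial fractions give a unique solution with $Y_{\infty,\alpha}|_{u=0}=0$.

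Put $\A=\Gamma\A^0\Gamma^{-1}+\Gamma'\Gamma^{-1}$ and $\M=(d\Gamma)\Gamma^{-1}$. At each $\gamma$ we then have
\[
\A=Y_\gamma\mathcal D_\gamma Y_\gamma^{-1}+Y_\gamma'Y_\gamma^{-1},\qquad\M=Y_\gamma\mathcal N_\gamma Y_\gamma^{-1}+(dY_\gamma)Y_\gamma^{-1},
\]
which is (\ref{family}). The right sides have entries in $R((z))$. After subtracting their principal parts at all $\gamma$, each Taylor coefficient in $t$ of $\A$ or $\M$ has no poles and so is constant. Hence $\A$ and $\M$ are rational in $x$, with poles at the moving points and coefficients in $R$.

\medskip\noindent{\em Convergence.} Let $r\ge1$ bound the pole orders of the $D_\gamma$. Let $g_\gamma$ be the truncation of $Y_\gamma$ modulo $z^{r+1}$, and let $g=(g_\gamma)$. Since $A_\gamma=g_\gamma D_\gamma g_\gamma^{-1}+O(z)$, the principal parts of $\A$, and hence $\A$ itself, are holomorphic functions of $(t,g)$.

Put $Z_1=g_\gamma V^{-1}$. By (\ref{loss}), $A_\gamma^{Z_1}=\Delta+C_1$ with $C_1$ bounded. Let $T$ be given by Lemma \ref{split}(i) for $C_1$ and $\hbar=1$. By Lemma \ref{split}(ii), the gauges $Z_1T$ and $Z=Y_\gamma V^{-1}$ differ by a block diagonal factor on the right. With $\widehat Q=\sum q_iE_i$, this gives
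\[
Y_\gamma\,\delta Q_\gamma\,Y_\gamma^{-1}=Z\,\delta\widehat Q\,Z^{-1}=Z_1T\,\delta\widehat Q\,T^{-1}Z_1^{-1}.
\]
Each coefficient of the last expression is a holomorphic function of $(t,g)$ on a fixed open set. To define it for arbitrary $g$, take for $C_1$ the non-polar part of $A_\gamma^{Z_1}-\Delta$.

The same then holds for $\M$. Its principal parts are read from (\ref{family}), and its constant term is fixed by $\delta Y_\infty|_{z=0}=0$. The second equation of (\ref{family}), taken modulo $z^{r+1}$, thus becomes a closed finite system $\partial g/\partial t_\mu=f_\mu(t,g)$ with holomorphic right side.

A formal solution of such a system converges on a polydisc: restrict it to lines through the origin and apply Cauchy's theorem with parameters. On that polydisc every truncation of $Y_\gamma$ solves a linear system with holomorphic coefficients, so it converges there too. Any family with the stated normalization solves the same systems, which proves uniqueness.\QED

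The deformation matrix is spectral. Let $\Pi_i$ be the spectral projector of $A_\gamma$ for the eigenvalues with polar part $\theta q_i$, and put
\[
U_\gamma=\sum_i\delta q_i\,\Pi_i .
\]
By (\ref{ZAZ}) and Lemma \ref{split}, the coefficients of $\Pi_i$ are holomorphic in $t$. By Galois invariance, $U_\gamma$ contains only integer powers of $z$.

\begin{proposition}\label{spectralM}
In any isomonodromic family, $\M$ and $U_\gamma-\A\,d\gamma$ have the same principal part at $\gamma$.
\end{proposition}
\Proof Admissibility gives $\delta q_i-\delta q_j=O(\lambda_i-\lambda_j)$. Lemma \ref{trace}, applied to (\ref{ZAZ}), yields $Z^{-1}U_\gamma Z=\delta\widehat Q+O(1)$. By (\ref{loss}), $U_\gamma-Y_\gamma\,\delta Q_\gamma Y_\gamma^{-1}=o(z^{-1})$. This series has integer exponents, so it is holomorphic. The claim follows from (\ref{family}).\QED

\section{Isomonodromic tau function}
Consider the normalized spectral curve, with components counted with multiplicity. For a block $I$ at $\gamma$, let $\Sigma_I$ be the set of points above $\gamma$ at which $y\,dx-q_I'\,dx$ has at most a simple pole, for some branch of $z^{1/n_I}$. That branch is unique and single valued near the point. By (\ref{eig}), the times are spectral invariants:
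\[
t_{I,J}=-\frac1{m_IJ}\sum_{P\in\Sigma_I}\res_P\,z^{J/n_I}\,y\,dx .
\]

\begin{theorem}\label{tau}
For every isomonodromic family, the one-form
\begin{equation}\label{omega}
\omega=-\sum_{\gamma,I,J}dt_{I,J}\sum_{P\in\Sigma_I}\res_P\,z^{-J/n_I}\,y\,dx+\frac12\sum_{\gamma\ne\infty}d\gamma\,\res_{x=\gamma}\Tr\A^2\,dx
\end{equation}
is closed. Hence $\omega=d\ln\tau$ for a function $\tau$ that depends only on the family of spectral curves, up to a constant factor.
\end{theorem}
Up to the normalization of the times, (\ref{omega}) is the formula of \cite[\S6]{BM} when that applies.

\medskip
\Proof Let $\eta_i=\Tr(\A\Pi_i)$, the sum of the eigenvalues of $\A$ belonging to $q_i$. Pushing the residues down to the $x$-line, we get $\omega=\sum_\gamma\omega_\gamma$ with
\[
\omega_\gamma=-\res_{x=\gamma}\Big(\sum_i\eta_i\,\delta q_i-\tfrac12\Tr\A^2\,d\gamma\Big)dx .
\]
An $x$-derivative has no residue, so we may differentiate under the residue at fixed $x$. By (\ref{idem}) and (\ref{lax}),
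\[
d\eta_i=\Tr(\Pi_i\M'),\qquad\tfrac12\,d\Tr\A^2=\Tr(\A\M'),\qquad d(\delta q_i)=-d\gamma\wedge\delta q_i' .
\]
For matrix one-forms put $\langle a,b\rangle=\res_{x=\gamma}\Tr(a'\wedge b)\,dx$. This pairing is symmetric. With $\widetilde U=U_\gamma-\A\,d\gamma$ we obtain
\begin{equation}\label{domega}
d\omega_\gamma=-\langle\M,\widetilde U\rangle+\Xi,\qquad\Xi=d\gamma\wedge\res_{x=\gamma}\sum_i\eta_i\,\delta q_i'\,dx .
\end{equation}
By Proposition \ref{spectralM}, $\M-\widetilde U$ is holomorphic at $\gamma$, so it pairs to zero with itself. Thus
\[
2\langle\M,\widetilde U\rangle=\langle\M,\M\rangle+\langle\widetilde U,\widetilde U\rangle .
\]

Next, (\ref{idem}) gives $\Tr(\Pi_i'\Pi_j)=\Tr(\Pi_i'\A)=0$. Hence
\[
\langle U_\gamma,U_\gamma\rangle=\res_{x=\gamma}\sum_im_i\,\delta q_i'\wedge\delta q_i\,dx=0,
\]
because the $\delta q_i$ contain only negative powers of $z$. For the same reason as before, $\langle U_\gamma,\A\,d\gamma\rangle=-\Xi$. Since $d\gamma\wedge d\gamma=0$, it follows that $\langle\widetilde U,\widetilde U\rangle=2\Xi$.

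Substituting in (\ref{domega}), we find
\[
d\omega_\gamma=-\frac12\res_{x=\gamma}\Tr(\M'\wedge\M)\,dx .
\]
The form $\Tr(\M'\wedge\M)\,dx$ is rational with poles in $S$. Its residues sum to zero, so $d\omega=0$.\QED

\subsection{Comparison with the Jimbo--Miwa--Ueno differential}
The definition of \cite{JMU}, applied to the gauges $Y_\gamma$, reads
\[
\omega_{JMU}=-\sum_{\gamma\in S}\res_{x=\gamma}\Tr\big(Y_\gamma^{-1}Y_\gamma'\,\mathcal N_\gamma\big)\,dx .
\]
For a block with exponent $\sum_Jt_Jz^{-J/n}$, put $e_0=n$. As long as $e_{k-1}>1$, let $\beta_k$ be the largest $J$ with $t_J\ne0$ that is not divisible by $e_{k-1}$, and put $e_k=\gcd(e_{k-1},\beta_k)$.

Consider two conjugates of the exponent that are related by $\zeta\mapsto\xi\zeta$. If $\xi^{e_{k-1}}=1$ and $\xi^{e_k}\ne1$, the leading term of their difference is a nonzero constant times $t_{\beta_k}z^{-\beta_k/n}$. Admissibility therefore makes the $\beta_k$ constant and the $t_{\beta_k}$ nowhere zero.

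\begin{theorem}\label{ratio}
For every isomonodromic family,
\[
\omega=\omega_{JMU}+\sum_{\gamma\in S}\sum_I\sum_k\frac{m_I\,(e_{k-1}^2-e_k^2)}{24\,\beta_k}\;d\ln t_{I,\beta_k},
\]
where $\beta_k$ and $e_k$ belong to the block $I$. In particular $\omega_{JMU}=d\ln\tau_{JMU}$ is closed, and it equals $\omega$ when all exponents are unramified.
\end{theorem}
\Proof Fix $\gamma$ and drop it from the notation. Let $[f]_k$ be the coefficient of $z^k$ in $f$.

We first compare the terms in $d\gamma$. In $\omega_{JMU}$ the coefficient is $[\Tr(DY^{-1}\theta Y)]_1$. In $\omega$ it is
\[
\tfrac12\big[\Tr(D+Y^{-1}\theta Y)^2\big]_1=[\Tr(DY^{-1}\theta Y)]_1+\tfrac12[\Tr D^2]_1 ,
\]
since $Y^{-1}\theta Y=O(z)$. The traces of $\Lambda_I$ and $\Lambda_I^2$ are constant, and the diagonal blocks of $B_0$ are scalar. By (\ref{VDV}), $\Tr D^2$ then has no positive powers of $z$. So the two coefficients agree.

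The remaining terms are $-[\Tr(AU)]_0$ in $\omega$ and $-[\Tr(Y^{-1}\theta Y\,\delta Q)]_0$ in $\omega_{JMU}$. Apply Lemma \ref{trace} to (\ref{ZAZ}), with $F=\delta\widehat Q$. The series $\Tr\big((\Delta+\widehat\Lambda+B_0)\,\delta\widehat Q\big)$ has only negative powers, so
\[
\big[\Tr\big((\Delta+C)\,\delta\widehat Q\big)\big]_0=[\Tr(Y^{-1}\theta Y\,\delta Q)]_0 .
\]
For $i\ne j$ we have $C_{ij}(0)=(B_0)_{ij}$ and $\varphi_{ij}=-s_{ij}^{-1}\,d\ln c_{ij}$. The contribution of $\gamma$ to $\omega-\omega_{JMU}$ is therefore
\[
\frac12\sum_{i\ne j}\Tr\big((B_0)_{ij}(B_0)_{ji}\big)\,\frac{d\ln c_{ij}}{s_{ij}} .
\]

Only pairs from the same block $I$ occur. Each $n$-th root of unity $\xi\ne1$ accounts for $n$ ordered pairs. For each of them the trace is $m/(n^2|1-\xi|^2)$, by (\ref{B0}). If $\xi^{e_{k-1}}=1$ and $\xi^{e_k}\neq1$, then $s_{ij}=\beta_k/n$ and $d\ln c_{ij}=d\ln t_{\beta_k}$. The coefficient of $d\ln t_{\beta_k}$ is thus
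\[
\frac{m}{2\beta_k}\sum_{\xi^{e_{k-1}}=1,\ \xi^{e_k}\ne1}\frac1{|1-\xi|^2}=\frac{m\,(e_{k-1}^2-e_k^2)}{24\,\beta_k}.
\]
The last step uses the classical sum $\sum_{\xi^e=1,\,\xi\ne1}|1-\xi|^{-2}=(e^2-1)/12$.\QED

In the setting of \cite{BM}, a Jordan block of size $n\geq 2$ at a pole of Poincar\'e rank $r$ contributes the factor $t_{rn-1}^{(n^2-1)/(24(rn-1))}$ to $\tau/\tau_{JMU}$.

\appendix
\section{Examples}
\subsection{Singularities outside the Lidskii class}
The proof of (a)$\Rightarrow$(c) gives a quick test. Suppose that $z^GAz^{-G}$ is conjugate to $\Delta+O(1)$ by a bounded matrix with bounded inverse, where $G$ is diagonal with entries in $[0,1)$. Then $A$ is well conditioned, by (\ref{bdd}).

Let $\A$ be the companion matrix of $v(y)-x$, where $v$ is a polynomial of degree $n\geq2$. This is the Airy-like system in the appendix of \cite{BM}, and for $n\ge3$ it is not Lidskii-generic. With $G=\frac1n\diag(0,\dots,n-1)$ we have $x^{-G}\A\,x^{G}=x^{1/n}(\mathcal C+o(1))$, where the constant matrix $\mathcal C$ has simple spectrum. So the test applies at $\infty$. Here $\beta_1=n+1$, and $\tau/\tau_{JMU}=t_{n+1}^{(n-1)/24}$ up to a constant.

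For two Puiseux pairs take $N=n=4$ and $q=az^{-3/2}+bz^{-5/4}$, with $ab\ne0$. Let $A=(\theta q)(H)+C$, where $C$ is holomorphic and $C(0)$ is lower triangular. The leading coefficient has two nilpotent Jordan blocks of size $2$. The leading terms of the eigenvalues coincide in pairs, so Lidskii's condition fails. The test again applies. We have $(\beta_1,\beta_2)=(6,5)$ and $(e_0,e_1,e_2)=(4,2,1)$. Such a pole contributes $a^{1/12}b^{1/40}$ to $\tau/\tau_{JMU}$.

\subsection{A direct check of the ratio}
Take $n=2$, $q=az^{-1/2}$ and $z=x$, and let
\[
x\A=-\frac a2H^{-1}-G,\qquad\M=H^{-1}da .
\]
This is an isomonodromic family with $Y_0=1$. The point $\infty$ is a simple pole, and $Y_\infty$ is found from $\delta Y_\infty=\M Y_\infty$. Hence $\omega_{JMU}=0$. The eigenvalues of $x\A$ are
\[
-\frac14\mp\sqrt{\frac{a^2}{4z}+\frac1{16}}=-\frac14\mp\Big(\frac a{2\sqrt z}+\frac{\sqrt z}{16a}+\dots\Big).
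\]
Formula (\ref{omega}) gives $\omega=da/(8a)$. This agrees with Theorem \ref{ratio} for $\beta_1=1$, $e_0=2$, $e_1=1$.

\subsection{Failure without the resolvent bound}\label{fail}
Let $\sigma_3=\diag(1,-1)$. For $t\ne0$ and $\alpha\neq\pm1$ put
\[
\Psi=\Big(1+\frac Px\Big)e^{t\sigma_3/x},\qquad P=\frac12\begin{pmatrix}1+\alpha&(1-\alpha)e^{-2t}\\(1+\alpha)e^{2t}&1-\alpha\end{pmatrix}=P^2 .
\]
Then $\A=\Psi'\Psi^{-1}$ and $\M=(d\Psi)\Psi^{-1}$ are rational in $x$ and satisfy (\ref{lax}) in the variables $(t,\alpha)$. The monodromy and Stokes data are trivial.

The point $\infty$ is regular. The point $x=-1$ is a simple pole. There (\ref{family}) holds, because $\ker\Psi(-1)$ is the fixed line spanned by $(1,1)^T$. At $x=0$ the exponents are $\pm t/x$, and they deform admissibly. However, $x\A$ has a double pole with nilpotent leading coefficient $-tP\sigma_3(1-P)$. It is therefore not holomorphically equivalent to a normal form, and (\ref{wc}) fails.

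The matrix $x\A$ is conjugate to $-t\sigma_3/x-P/(1+x)$. With $f=1/(2+2x)$, its eigenvalues are
\[
-f\mp\sqrt{\frac{t^2}{x^2}+\frac{2\alpha ft}x+f^2}
=-f\mp\Big(\frac tx+\frac\alpha2+\Big(\frac{1-\alpha^2}{8t}-\frac\alpha2\Big)x+\dots\Big).
\]
Formula (\ref{omega}) gives
\[
\omega=\Big(\frac{1-\alpha^2}{4t}-\alpha\Big)dt,
\]
which is not closed.

\end{document}
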